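\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\ve}{\varepsilon}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title[Large hyperbolic balls]{Isometric immersions of large hyperbolic balls
and nonlinear superposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Hilbert \cite{Hil} proved that the hyperbolic plane has no smooth isometric
immersion into $\R^3$. For hyperbolic space $H^m$ the corresponding target is
$\R^{2m-1}$: by Cartan \cite{Car} it is the smallest Euclidean space which
contains open pieces of $H^m$. Moore \cite{Moo} conjectured that it does not
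contain all of $H^m$, and has recently announced a proof for smooth immersions
\cite{Moo2}. Nothing below depends on that announcement.

Every geodesic ball $B_R\subset H^m$ does immerse, for instance as part of the
$m$-dimensional pseudosphere. The question is how much it has to bend. In the
pseudosphere the second fundamental form is exponentially large in $R$, and
there is a general reason for this. A smooth immersion carries principal
coordinates, and where these are injective they compare the exponential volume
growth of $H^m$ with the polynomial growth of $\R^m$. For complete immersions
this argument is due to Bolotov \cite{Bol} and to Dajczer, Onti and Vlachos
\cite{DOV}. The constructions of soliton theory, that is, B\"acklund
transformations \cite{TT}, inverse scattering \cite{ABT} and the finite type
flows of Ferus and Pedit \cite{FP}, produce solutions on domains of the
coordinate space, and so they meet the same obstruction.

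For surfaces one can escape it by allowing the second fundamental form to jump.
Immersions of class $C^{1,1}$ may have branch points, at which more than four
sectors meet along asymptotic lines. Shearman and Venkataramani \cite{SV},
building on work of Rozendorn and of Gemmer and Venkataramani, insert such
points recursively, and give numerical and heuristic evidence that the curvature
of $B_R\subset H^2$ then drops to $e^{c\sqrt R}$; see also \cite{DKM}. For
$m\ge3$ the situation is different. There are $m(m+1)/2$ equations for $2m-1$
unknowns, smooth pieces must match along hypersurfaces, and the loci where the
different directions branch must cross each other. We know of no earlier
branched construction in these dimensions, and of no bound better than
exponential.

In this paper we show that the exponential obstruction disappears in every
dimension. {\em The ball $B_R\subset H^m$ has a $C^{1,1}$ isometric immersion
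into $\R^{2m-1}$ whose second fundamental form is bounded by $C(m)R^{12}$.} The
same holds for every target of dimension $2m-1$ and constant curvature
$\tilde c>-1$ (Theorem~\ref{thm:main}). The codimension is the least possible
in this regularity class. We fall short of a complete example: the bound
deteriorates with $R$, and we do not decide whether $H^m$ itself, $m\geq 3$, has
a $C^{1,1}$ isometric immersion into $\R^{2m-1}$.

First we recall the associated family of \cite{FP}, in a form which makes sense
for Lipschitz frames. We then linearize at the degenerate solution whose image
is a straight line. The equations split into $m-1$ copies of a Klein--Gordon
equation in two variables, which we solve on a branched surface; the idea of
cutting and inserting sectors is taken from \cite{SV}. The main point is the
passage back to the nonlinear equations. The $m-1$ linear solutions lie in an
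abelian subalgebra of the complex loop algebra, so they can be added exactly. A
loop group factorization, in the spirit of the dressing method \cite{ZS} and of
\cite{BD}, turns their sum into a real solution. The factorization is carried
out point by point, so the matching across all branch loci is automatic. It
takes place on the real axis, where the frames are orthogonal, and therefore
loses only powers of $R$, although the linearized equation is exponentially
unstable.

Throughout, $C$ and $c$ denote positive constants depending at most on $m$.

\section{Associated family of weak isometric immersions}

Let $e_1,\dots,e_m,\nu_1,\dots,\nu_m$ be an orthonormal basis of $\R^{2m}$. We
extend the inner product bilinearly to $\C^{2m}$ and write $a\wedge b$ for the
map $z\mapsto\langle b,z\rangle a-\langle a,z\rangle b$. Let $P$ be the
reflection which reverses all the $\nu_j$, and $Q$ the one which reverses only
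$\nu_m$. The Lie algebra of $K=\mathbf{SO}(m)\times\mathbf{SO}(m-1)$ is the
centralizer $\mathfrak k$ of $P$ and $Q$ in $\mathbf{so}(2m)$. For
$\lambda\in\C^*$ put
\[
k=\tfrac12(\lambda+\lambda^{-1}),\qquad w=\tfrac12(\lambda-\lambda^{-1}),
\qquad\text{so that } k^2=1+w^2 .
\]
Suppose that an $\mathbf{so}(2m,\C)$-valued $1$-form $A^\lambda$ is a
combination of $\lambda^{-1},1,\lambda$, is real for real $\lambda$, and
satisfies
\begin{equation}\label{eq:sym}
A^{-\lambda}=PA^\lambda P,\qquad A^{1/\lambda}=QA^\lambda Q .
\end{equation}
Comparing coefficients we find
\begin{equation}\label{eq:lax}
A^\lambda=\Omega+k\sum_{a<m}\sum_{j\le m}b^a_j\,\nu_a\wedge e_j
+w\sum_{j\le m}\theta^j\,\nu_m\wedge e_j
\end{equation}
with real $1$-forms $b^a_j,\theta^j$ and a $\mathfrak k$-valued form $\Omega$.
Up to a change of basis and of the spectral parameter this is the family of
\cite{FP}.

We use horospherical coordinates on $H^m$, with metric
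$dt^2+e^{2t}\sum_{j<m}dy_j^2$ and orthonormal coframe
\[
\theta_0=(e^tdy_1,\dots,e^tdy_{m-1},dt).
\]
Norms of forms refer to this metric. By $\widetilde M^{2m-1}(\tilde c)$ we
denote the simply connected space form.

\begin{lem}\label{lem:imm}
Let $U\subset H^m$ be a connected open set containing the closed ball of radius
$2R$ about $p_0$. Let $F^\lambda:U\to\mathbf{SO}(2m,\C)$ be holomorphic in
$\lambda\in\C^*$ and locally Lipschitz on $U$, locally uniformly in $\lambda$,
with $F^\lambda(p_0)=1$. Assume that almost everywhere
$(F^\lambda)^{-1}dF^\lambda$ has the form \eqref{eq:lax} with
\[
|\theta-\theta_0|\le\tfrac12\quad\text{(operator norm)},\qquad |b|\le M .
\]
Then for every $\tilde c>-1$ there is a $C^{1,1}$ isometric immersion
$B_R\to\widetilde M^{2m-1}(\tilde c)$ with $|\II|\le C\sqrt{1+\tilde c}\,M$
almost everywhere.
\end{lem}

\begin{proof}
At $\lambda=i$ we have $k=0$ and $w=i$. Hence $A^i$, and with it $F^i$,
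preserves the Lorentz space spanned over $\R$ by $e_1,\dots,e_m,i\nu_m$. So
$D=F^i(i\nu_m)$ maps $U$ to the hyperboloid model of $H^m$, and
\[
dD=\sum_j\theta^jF^ie_j .
\]
The orthonormal frame $F^ie_j$ is continuous. Thus in suitable normal
coordinates near any point $|dD-\mathrm{id}|\le\frac23$ almost everywhere, and
$D$ is locally a bi-Lipschitz homeomorphism. Its local inverses stretch lengths
by at most $2$. Therefore every geodesic of length less than $R$ from $D(p_0)$
lifts to $U$, starting at $p_0$, and these lifts define a $2$-Lipschitz right
inverse $S:B_R\to U$ of $D$.

Choose $\lambda$, real or of modulus one, with $w^2=\tilde c$. If
$\tilde c\ne0$ put $f=-w^{-1}F^\lambda\nu_m$. This map takes values in the
sphere or the hyperboloid of curvature $\tilde c$, in $\R^{2m}$ or in
$\R^{2m-1}\oplus i\R\nu_m$ respectively. If $\tilde c=0$ take $\lambda=1$ and
$f=-\partial_\lambda F^\lambda|_{\lambda=1}\nu_m$. In both cases
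\[
df=\sum_j\theta^jF^\lambda e_j ,
\]
and in the second case $f$ lies in $\nu_m^\perp=\R^{2m-1}$, since $F^1$ fixes
$\nu_m$. So the differential of $f\circ S$ sends $F^ie_j$ to $F^\lambda e_j$
almost everywhere. Both frames are orthonormal and Lipschitz on $B_R$. It
follows that $f\circ S$ is an isometric immersion of class $C^{1,1}$. By
\eqref{eq:lax} its second fundamental form has the components $k\,S^*b^a_j$,
and $k^2=1+\tilde c$.
\end{proof}

\section{The linearized equations and folded nets}

We now work in the $(y,t)$-plane and put $\eta=e^ty$. A curve $y=y(t)$ has the
{\em slope} $\sigma=e^t\dot y=\dot\eta-\eta$ and the {\em bending}
$\dot\sigma+\sigma=\ddot\eta-\eta$. Curves without bending are called {\em
rays}. For a piecewise smooth curve we set $\sigma=0$ before the initial point
and regard the bending as the measure $d\sigma+\sigma\,dt$. Its total variation,
the {\em total bending}, is an upper bound for $|\sigma|$.

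For $T\ge1$ and $\epsilon>0$ let
\[
W_\epsilon=\bigl\{(y,t)\,;\ 0\le t\le T,\
|y|\le\tfrac{\epsilon}{20}(1-e^{-2t})\bigr\}.
\]
This is the region between two rays from the origin. A {\em folded net} on
$W_\epsilon$ is a continuous function $x$ with the following property. Put
$u=\frac12(t-x)$ and $v=\frac12(t+x)$. Then $W_\epsilon$ is the union of
finitely many closed cells, which meet along arcs where $u$ or $v$ is constant,
and on each cell $(u,v)$ are smooth coordinates in which
\begin{equation}\label{eq:kg}
\eta_{uv}=\eta .
\end{equation}
The orientation of $(u,v)$ may change from cell to cell. On each cell we write
\begin{equation}\label{eq:theta}
\vartheta=e^tdy=\alpha\,du+\beta\,dv,\qquad
\vartheta^*=\beta\,dv-\alpha\,du .
\end{equation}
Thus $\alpha=\eta_u-\eta$ and $\beta=\eta_v-\eta$ are the slopes of the
coordinate lines, and \eqref{eq:kg} gives
\begin{equation}\label{eq:dirac}
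\al{}\alpha_v=-\beta,\qquad\beta_u=-\alpha .
\end{equation}
A {\em chain} is a curve from the origin, with $t$ increasing, which consists of
finitely many pieces of coordinate lines.

\begin{lem}\label{lem:net}
There is a folded net on $W_\epsilon$ such that
\[
|\beta-\alpha|\ge c\,\epsilon T^{-2},\qquad
|\alpha|,|\beta|\le C\epsilon T^2,
\]
and every point is the end of a chain of total bending at most $C\epsilon T^2$.
\end{lem}

\begin{proof}
All conditions are homogeneous under scaling of $y$, so let $\epsilon=1$. Put
\[
L=T+1,\qquad \ell=\frac1{30L},\qquad\gamma=\frac{\ell}{48L}.
\]

{\em Patches.} Take two smooth curves, a left and a right one, issuing from one
point at time $t_0$. Parametrize them by $s=t-t_0$ and $s'=t-t_0$, solve the
Goursat problem $\eta_{ss'}=\eta$ with the values of $\eta$ on these curves as
data, and put $t=t_0+s+s'$. We call the resulting map of a rectangle to the
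plane a patch. The function $\xi=\frac12(\eta_{s'}-\eta_s)$ is half the
difference of the slopes of the coordinate lines. It solves $\xi_{ss'}=\xi$, so
that
\begin{equation}\label{eq:xi}
\xi_s(s,s')=\xi_s(s,0)+\int_0^{s'}\xi(s,\tau)\,d\tau,
\end{equation}
and symmetrically for $\xi_{s'}$. The $s$-lines have bending $-2\xi_s$, and the
$s'$-lines have bending $2\xi_{s'}$. If the boundary values of $\xi$ are
positive and nondecreasing, then by Picard iteration $\xi$ is positive and
nondecreasing in both variables. In that case $y$ increases strictly with $s'-s$
on each line $t=\mathrm{const}$, and the patch is an embedding.

A {\em sector} is a patch on $[0,L]^2$ with
\[
\gamma\le\xi(0,0)\le\tfrac1{10},\qquad
0\le\xi_s(s,0)\le\ell,\qquad 0\le\xi_{s'}(0,s')\le\ell .
\]
On its two initial sides $\xi\le\frac15$. By \eqref{eq:xi} and monotonicity,
\begin{equation}\label{eq:up}
\xi_s,\ \xi_{s'}\le3L\qquad\text{where }\xi\le2 .
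\end{equation}
If $1\le\xi\le2$ at some point, then \eqref{eq:up} shows that $\xi\ge\frac12$ on
the two coordinate segments of length $1/(6L)$ which end there. Hence
\begin{equation}\label{eq:low}
\xi_s,\ \xi_{s'}\ge\frac1{12L}\qquad\text{where }1\le\xi\le2 .
\end{equation}
Finally $\xi\le\frac15+ss'\xi$, so $\xi\ge1$ implies $s+s'\ge1$.

{\em Cutting a sector.} The set $\{\xi=1\}$, if not empty, is a strictly
decreasing arc from the side $s=L$ to the side $s'=L$. Its points with
$s'-s\in\ell\,\mathbb Z$ are called cuts. The two extreme cuts have $s+s'>T$,
so they will play no role. We remove from the sector the open quadrants
$\{s>s(p),\,s'>s'(p)\}$ of all cuts $p$, and retain the rest.

Two consecutive cuts $p,p^*$, with $p$ on the left, are opposite corners of a
coordinate rectangle whose side lengths add up to $\ell$. Let $q$ be its top
corner. It is joined to $p$ by an $s'$-segment and to $p^*$ by an $s$-segment.
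By \eqref{eq:up} and \eqref{eq:low},
\begin{equation}\label{eq:top}
2\gamma=\frac{\ell}{24L}\le\xi(q)-1\le3L\ell=\frac1{10}.
\end{equation}
In particular $\gamma\le\xi\le2$ on the retained part, as far as $s+s'\le T$.
The removed part is filled again by three kinds of patches.

(a) At a cut $p$ the slopes of the coordinate lines are $\sigma_0\pm1$ for some
$\sigma_0$. From $p$ we draw the two rays with initial slopes
$\sigma_0\pm\gamma$. They span a sector with $\xi(0,0)=\gamma$, the {\em middle
sector} at $p$.

(b) The right one of these rays, of length $L$, and the segment $pq$ span a
patch, which we call a {\em strip}. In the strip, $\xi=\frac12(1-\gamma)$ along
the ray. Along $pq$ the new $\xi$ has the same derivative as the old one, namely
half the bending of $pq$, so it equals the old one minus $\frac12(1+\gamma)$.
The boundary values are therefore nondecreasing and lie in
$[\frac13,\frac35]$. The parameter rectangle has area at most $L\ell=\frac1{30}$,
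and so $\frac13\le\xi\le1$ on the strip. By \eqref{eq:xi} we have
$0\le\xi_s\le\ell$ and $0\le\xi_{s'}\le4L$ there. Symmetrically, the segment
$p^*q$ and the left ray at $p^*$ span a strip.

(c) The long sides of these two strips which issue from $q$ span a patch. At $q$
the two strips and this patch together fill the angle between the old coordinate
lines, but the strips are measured from the opposite sides of that angle. Thus
the new value of $\xi(0,0)$ is
\[
2\bigl(\xi(q)-\tfrac12(1+\gamma)\bigr)-\xi(q)=\xi(q)-1-\gamma ,
\]
which lies in $[\gamma,\frac1{10}]$ by \eqref{eq:top}. The derivatives of $\xi$
along its initial sides are those of the strips and lie in $[0,\ell]$. So this
patch is a sector too, the {\em top sector} at $q$.

On each line $t=\mathrm{const}\le T$ the retained part, the strips and the new
sectors appear as a finite sequence of intervals. Consecutive intervals share an
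endpoint, $y$ increases on each of them, and the outer endpoints are those of
the old sector. Hence these pieces tile the old sector for $t\le T$.

{\em The net.} The two rays bounding $W_1$ span a sector with
$\xi(0,0)=\frac1{10}$. We cut it, then cut all new sectors whose vertex has
$t<T$, and so on. The vertex of a new sector is later than that of its parent by
at least $1$, so the process stops after at most $T+1$ generations. The cells
are the retained parts and the strips, intersected with $\{t\le T\}$.

On each patch put $x=\mathrm{const}\pm(s'-s)$. The first sector has the sign $+$
and $x(0,0)=0$. Strips and top sectors inherit the sign of their parent, and
middle sectors take the opposite sign. Then on every common arc $dx/dt$ has the
same value $\pm1$ from both sides, and the constants can be chosen to make $x$
continuous. Equation \eqref{eq:kg} is symmetric in $u$ and $v$, so $x$ is a
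folded net, and $|\beta-\alpha|=2\xi\ge2\gamma$.

Any point of a cell is reached from the vertex of that cell by two coordinate
segments inside the cell, in either order. The vertices of strips and of new
sectors belong to the retained part of the parent. So every point is the end of
a chain with at most $2T+4$ pieces, and at interior points of cells the last
piece can be chosen on either coordinate line. The bending of each piece is at
most $8L$. At each corner both slopes lie between the coordinate slopes of a
patch at a point where $\xi\le2$, so they differ by at most $4$. The total
bending is thus at most $CT^2$, and this also bounds $\alpha$ and $\beta$.
\end{proof}

\section{Loop algebra formulation}

Let $\M$ be the Banach algebra of Fourier transforms
$\int e^{iw\tau}d\nu(\tau)$ of finite complex measures on $\R$, normed by the
total variation. Let $\M_\pm$ be the subalgebras given by the measures supported
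in $\pm[0,\infty)$. The function
\[
\zeta=\frac{\lambda-i}{\lambda+i}=\frac{k}{w+i}
\]
changes sign under $\lambda\mapsto-1/\lambda$, while $w$ does not. Its square
$\zeta^2=(w-i)/(w+i)$ belongs to $\M_+$ and has norm $3$. Therefore
\[
\B=\{f(w)+\zeta g(w)\,;\ f,g\in\M\},\qquad \|f+\zeta g\|=\|f\|+2\|g\|,
\]
is a Banach algebra of continuous functions of $\lambda\in\R^*$. Complex
conjugation is a bounded map of $\B$, because
$\bar\zeta=\zeta\cdot\zeta^{-2}$. We have the closed subalgebras
\[
\B_+=\M_++\zeta\M_+,\qquad\B_-=\overline{\B_+}=\M_-+\zeta^{-1}\M_- .
\]
Their elements extend holomorphically to the upper and the lower half plane
respectively, where they are bounded by a constant times their norm. By
Liouville's theorem $\B_+\cap\B_-=\C$.

Moreover $\B=\B_++\B_-$. To see this it suffices to split $\zeta g$ for
$g\in\M_-$. We write
\[
\zeta g=g(-i)\,\zeta+\zeta^{-1}\cdot\zeta^2\bigl(g-g(-i)\bigr).
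\]
The last product lies in $\zeta^{-1}\M_-$, since $\zeta^2=1-2i/(w+i)$ and, for
$\tau\le0$,
\[
\frac{e^{iw\tau}-e^\tau}{w+i}=-i\int_\tau^0e^{iws}e^{\tau-s}\,ds
\]
is an element of $\M_-$ of norm at most $1$.

Let $\G$ be the real Banach Lie algebra of all
$X\in\B\otimes\mathbf{so}(2m,\C)$ with
\begin{equation}\label{eq:twist}
X(-1/\lambda)=PQ\,X(\lambda)\,PQ,\qquad
\overline{X(-\lambda)}=P\,X(\lambda)\,P\qquad(\lambda\in\R^*).
\end{equation}
Let $\G_\pm$ consist of the elements with entries in $\B_\pm$, and $\G_\R$ of
the real ones. For real loops \eqref{eq:twist} is the same as \eqref{eq:sym}.

\begin{lem}\label{lem:fact}
If $X\in\G_+$ and $\|X\|\le c$, then $e^X=e^Ye^Z$ with $Y\in\G_\R$,
$Z\in\G_-$ and
\[
\|Y-X-\bar X\|+\|Z+\bar X\|\le C\|X\|^2 .
\]
\end{lem}

\begin{proof}
The two involutions which define $\G$ commute and preserve $\B_\pm$. Averaging
over them gives $\G=\G_++\G_-$. Since
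$X_++X_-=(X_++\bar X_+)+(X_--\bar X_+)$, we get $\G=\G_\R+\G_-$, and
$\G_\R\cap\G_-=\mathfrak k$ is finite dimensional. So the analytic map
$\G_\R\times\G_-\to\G$, $(Y,Z)\mapsto\log(e^Ye^Z)$, is a submersion at the
origin. At $(X+\bar X,-\bar X)$ it takes the value $X+O(\|X\|^2)$, and the
implicit function theorem gives the claim.
\end{proof}

We now attach a loop to the folded net of Lemma~\ref{lem:net}. Let
$U\subset H^m$ be the interior of the set
\[
\{(y_1,\dots,y_{m-1},t)\,;\ (y_j,t)\in W_\epsilon\text{ for all }j\}.
\]
We write $x_j,\vartheta_j,\vartheta_j^*$ for the pullbacks of
$x,\vartheta,\vartheta^*$ under the projection to $(y_j,t)$. With
$J_j=\nu_j\wedge e_j$ put
\begin{align*}
F_0&=\exp\Bigl(k\sum_{j<m}x_jJ_j+w\,tJ_m\Bigr),\qquad A_0=F_0^{-1}dF_0,\\
A_1&=\sum_{j<m}\bigl(\vartheta_j\,e_j\wedge e_m-k\,\vartheta_j^*\,
\nu_j\wedge e_m+w\,\vartheta_j\,\nu_m\wedge e_j\bigr).
\end{align*}
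The form $A_0+A_1$ has the shape \eqref{eq:lax} with $\theta=\theta_0$. It is
flat only to first order in $\epsilon$. In terms of the null vector
$\ve=e_m+i\nu_m$ we have, for real $\lambda$,
\[
A_1=\rho\wedge\ve+\bar\rho\wedge\bar\ve,\qquad
\rho=\tfrac12\sum_{j<m}\bigl((1+iw)\vartheta_j\,e_j-k\,\vartheta_j^*\,\nu_j\bigr).
\]
The matrices $r\wedge\ve$ with $r\perp e_m,\nu_m$ form an abelian subalgebra
$\mathfrak n$, which is normalized by $F_0$.

\begin{lem}\label{lem:lin}
There is a map $X$ from $U\times\C^*$ to $\mathfrak n$, holomorphic in $\lambda$,
continuous on $U$ and smooth on products of cells, such that
\begin{equation}\label{eq:lin}
dX+[A_0,X]=\rho\wedge\ve .
\end{equation}
For every $p\in U$ we have $X(p)\in\G_+$ and $\|X(p)\|\le C\epsilon T^4$.
\end{lem}

\begin{proof}
We look for $X=r\wedge\ve$ with
$r=\sum_{j<m}\sum_\pm r_\pm(y_j,t)\,(e_j\pm i\nu_j)$. Since
$J_j(e_j\pm i\nu_j)=\mp i(e_j\pm i\nu_j)$ for all $j\le m$, equation
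\eqref{eq:lin} reduces to the equations
\[
d\bigl(e^{-i\phi_\pm}r_\pm\bigr)
=\tfrac14e^{-i\phi_\pm}\bigl((1+iw)\vartheta\pm ik\,\vartheta^*\bigr),
\qquad\phi_\pm=wt\pm kx,
\]
on $W_\epsilon$. They are exchanged by $\lambda\mapsto-1/\lambda$, so we treat
the upper sign and put $\phi=\phi_+=\lambda v-u/\lambda$. The right hand side is
\begin{equation}\label{eq:closed}
\tfrac14(1+i\lambda)\,e^{-i\phi}\bigl(\beta\,dv-i\lambda^{-1}\alpha\,du\bigr).
\end{equation}
By \eqref{eq:dirac} this form is closed on each cell. Along a coordinate line of
slope $\sigma$, of either family, it equals
$\frac14\sigma\,(e^{-i\phi}dt-de^{-i\phi})$. So its restrictions to a common arc
of two cells agree. As $W_\epsilon$ is simply connected, \eqref{eq:closed} has a
continuous primitive which vanishes at the origin. This defines $r_\pm$ and $X$.
The symmetries \eqref{eq:twist} pass from $A_0$ and $\rho\wedge\ve$ to $X$.

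Integration by parts along a chain ending at a point $q$ gives
\begin{equation}\label{eq:r}
r_+(q)=-\tfrac14\sigma(q)+\tfrac14\int e^{i(\phi(q)-\phi)}
\,(d\sigma+\sigma\,dt).
\end{equation}
On the chain $\phi(q)-\phi=w\tau+k\chi$ with $|\chi|\le\tau\le T$, and
\[
e^{i(w\tau+k\chi)}=e^{iw\tau}\Bigl(\cos k\chi
+i\zeta\,(w+i)\frac{\sin k\chi}{k}\Bigr).
\]
We use the classical formula for the Bessel function $\mathrm J_0$,
\[
\frac{\sin k\chi}{k}=\frac12\int_{-\chi}^{\chi}
\mathrm J_0\bigl(\sqrt{\chi^2-s^2}\,\bigr)\,e^{iws}\,ds ,
\]
together with $|\mathrm J_0|\le1$ and $|\mathrm J_0'(z)|\le z/2$. Differentiating
in $\chi$, and integrating by parts in $s$, we see that $\cos k\chi$ and
$(w+i)k^{-1}\sin k\chi$ are transforms of measures on $[-|\chi|,|\chi|]$ of total
variation at most $C(1+\chi^2)$. Since $\tau\ge|\chi|$, the function
$e^{i(w\tau+k\chi)}$ lies in $\B_+$, and its norm is at most $CT^2$. The lemma
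follows from \eqref{eq:r} and Lemma~\ref{lem:net}.
\end{proof}

\section{Integration of the isometric immersion equations on large balls}

It remains to turn the complex frame $F_0e^X$ into a real one. Let $\mu$ be a
common bound for $\|X(p)\|$, $|\alpha|$ and $|\beta|$, and let $\Lambda\ge1$ be
a bound for the $|dx_j|$.

\begin{lem}\label{lem:super}
If $\mu\le c$, then for any $p_0\in U$ there is a family
$F^\lambda:U\to\mathbf{SO}(2m,\C)$, holomorphic in $\lambda\in\C^*$ and locally
Lipschitz as in Lemma~\ref{lem:imm}, with $F^\lambda(p_0)=1$, whose
Maurer--Cartan form has almost everywhere the shape \eqref{eq:lax} with
\[
|\theta-\theta_0|\le C\mu^2\Lambda,\qquad|b|\le C\Lambda .
\]
\end{lem}

\begin{proof}
For each $p\in U$ we factorize $e^{X(p)}=e^Ye^Z$ by Lemma~\ref{lem:fact}. No
regularity in $p$ is asserted at this stage. Put $V=X+\bar X$. At $\lambda=1$
the orthogonal matrix $e^{-V}e^Y$ is $1+O(\mu^2)$. So it can be written as
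$e^{N}\kappa^{-1}$ with $N=N(p)\in\mathfrak k^\perp$ and
$\kappa=\kappa(p)\in K$, where $N$ and $\kappa-1$ are $O(\mu^2)$. For
$\lambda\in\R^*$ we define
\[
\hat F=F_0\,e^Y\kappa=F_0\,e^Xh,\qquad h=e^{-Z}\kappa .
\]
The first expression shows that $\hat F$ is real orthogonal, has the symmetries
\eqref{eq:sym}, and equals $F_0e^Ve^N$ at $\lambda=1$. The factor $h$ is
holomorphic in the lower half plane, and there
\begin{equation}\label{eq:h}
h^{\pm1}=1\pm\bar X+O(\mu^2)
\end{equation}
uniformly. Here $\bar X$ stands for $\overline{X(\bar\lambda)}$.

For $p,p'\in U$ put
\[
H=\hat F(p)^{-1}\hat F(p'),\qquad E=F_0(p)^{-1}F_0(p'),\qquad
\Delta=X(p')-E^{-1}X(p)E .
\]
Since $\mathfrak n$ is abelian and normalized by $E$,
\begin{equation}\label{eq:H}
H=h(p)^{-1}E\,e^{\Delta}\,h(p').
\end{equation}
The right hand side is holomorphic in the lower half plane and continuous up to
$\R^*$, where $H$ is real. By reflection $H$ extends holomorphically to $\C^*$.

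Now let $p,p'$ lie in a small ball in $U$, and suppose that
$\delta=\Lambda\operatorname{dist}(p,p')$ is small. On the annulus
$\delta\le|\lambda|\le\delta^{-1}$ the matrices $E^{\pm1}$ are bounded by $C$. By
\eqref{eq:lin} we have $d(F_0XF_0^{-1})=F_0(\rho\wedge\ve)F_0^{-1}$, and by
\eqref{eq:theta} we have $|\rho|\le C\mu\Lambda(|\lambda|+|\lambda|^{-1})$. Hence
$|\Delta|\le C\mu$ on the annulus. Inserting \eqref{eq:h} into \eqref{eq:H} we
obtain
\begin{equation}\label{eq:err}
|H-H^{(1)}|\le C\mu^2,\qquad\text{where }\
H^{(1)}=E\bigl(1+V(p')-E^{-1}V(p)E\bigr),
\end{equation}
on the lower half of the annulus. The function $H^{(1)}=E(1+\Delta+\bar\Delta)$
is holomorphic on $\C^*$, real on $\R^*$ and bounded by $C$ on the annulus. So
\eqref{eq:err} holds on the whole annulus. Cauchy's estimates for the Laurent
coefficients now give
\begin{equation}\label{eq:cauchy}
|H_n|\le C\delta^{|n|},\qquad |H_n-H^{(1)}_n|\le C\mu^2\delta^{|n|}
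\qquad(n\in\mathbb Z).
\end{equation}

In particular $H(\lambda)=H(1)+O(\delta)$ on compact subsets of $\C^*$. The
matrix $H(1)$ is close to $1$, commutes with $Q$, and satisfies
$PH(1)P=H(-1)=H(1)+O(\delta)$. So it lies within $O(\delta)$ of $K$. On the other
hand $F_0e^V$ is $C\Lambda$-Lipschitz at $\lambda=1$, by \eqref{eq:lin}, and
therefore
\[
H(1)=e^{-N(p)}e^{N(p')}+O(\delta).
\]
The map $N\mapsto e^NK$ from $\mathfrak k^\perp$ to $\mathbf{SO}(2m)/K$ is
bi-Lipschitz near $0$. It follows that $N(p')-N(p)=O(\delta)$, and so
$H=1+O(\delta)$ on compact subsets of $\C^*$.

Thus $F=\hat F(p_0)^{-1}\hat F$ is holomorphic in $\lambda\in\C^*$ and locally
Lipschitz on $U$. We apply Rademacher's theorem to $F$, regarded as a map into
the Hardy space of an arbitrary annulus. For almost every $p$ the form
$A=F^{-1}dF$ exists and is the derivative of $H$ with respect to $p'$ at $p'=p$.
By \eqref{eq:cauchy} it contains only the powers $\lambda^{-1},1,\lambda$. It is
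real for real $\lambda$ and satisfies \eqref{eq:sym}, so it has the shape
\eqref{eq:lax}. By \eqref{eq:lin} the derivative of $H^{(1)}$ at $p'=p$ is
$A_0+A_1$. The second inequality in \eqref{eq:cauchy} shows that the
coefficients of $\lambda^{\pm1}$ in $A$ and in $A_0+A_1$ differ by at most
$C\mu^2\Lambda$, which is the estimate for $\theta$. The first one gives
$|b|\le C\Lambda$.
\end{proof}

The error in Lemma~\ref{lem:super} is quadratic in $\epsilon$, while $\Lambda$ is
of order $1/\epsilon$. All other losses are powers of $T$. This gives our result.

\begin{thm}\label{thm:main}
Let $m\ge2$. There is a constant $C(m)$ such that for all $R\ge1$ and
$\tilde c>-1$ the geodesic ball $B_R\subset H^m$ has an isometric immersion of
class $C^{1,1}$ into $\widetilde M^{2m-1}(\tilde c)$ with
\[
|\II|\le C(m)\sqrt{1+\tilde c}\;R^{12}\qquad\text{almost everywhere.}
\]
In particular $B_R$ immerses isometrically into $\R^{2m-1}$ with principal
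curvatures bounded by a polynomial in $R$.
\end{thm}

\begin{proof}
Take the folded net of Lemma~\ref{lem:net} with $\epsilon=c_0T^{-10}$, where
$c_0=c_0(m)$ is small. By Lemmas \ref{lem:net} and \ref{lem:lin} we can take
$\mu=C\epsilon T^4$. By \eqref{eq:theta},
\[
\vartheta=\tfrac12(\alpha+\beta)\,dt+\tfrac12(\beta-\alpha)\,dx ,
\]
and $\vartheta_j$, $dt$ have norm one. So we can take
$\Lambda=CT^2/\epsilon$. Then $\mu^2\Lambda\le C\epsilon T^{10}=Cc_0$. We fix
$c_0$ so small that Lemma~\ref{lem:super} applies and gives
$|\theta-\theta_0|\le\frac12$. It also gives $|b|\le CT^{12}$.

Let $T=C_0R$ with $C_0=C_0(m)\ge8$, and let $p_0$ be the point $y=0$, $t=T/2$. On
the closed ball of radius $2R$ about $p_0$ we have $T/4\le t\le3T/4$ and
\[
|y_j|\le e^{-T/2}\sinh2R\le e^{-T/4}.
\]
If $C_0$ is large, then $e^{-T/4}<\epsilon/40$, and this ball lies in $U$. The
theorem follows from Lemma~\ref{lem:imm}.
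\end{proof}

\begin{rem}
(i) The codimension cannot be lowered. For a $C^{1,1}$ isometric immersion the
Gauss equation holds in the sense of distributions, and hence almost everywhere.
By Otsuki's lemma \cite{Ots}, a second fundamental form with negative extrinsic
curvature on all planes needs at least $m-1$ normal directions.

(ii) For comparison, let $f:B_R\to\R^{2m-1}$ be a smooth isometric immersion
whose principal normals $n_j$ have length at most $M$. In a principal coframe
the forms $\sqrt{1+|n_j|^2}\,\theta^j$ are the differentials of the principal
coordinates \cite{Moo,DOV}. The coordinate map increases volume and takes $B_R$
into a Euclidean ball of radius $R\sqrt{1+M^2}$. If it is injective, then
$\sqrt{1+M^2}\ge cR^{-1}e^{(m-1)R/m}$. It is injective whenever $f$ is cut out of
a solution defined on a simply connected domain of the coordinate space, since
the developing map is then a left inverse. The immersions of
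Theorem~\ref{thm:main} avoid this bound because the functions $x_j$ fold.

(iii) The proof of Lemma~\ref{lem:super} uses only \eqref{eq:lin} and the bounds
$\mu$ and $\Lambda$. One may therefore use a different folded net in each of the
$m-1$ directions. In this sense the lemma is a superposition principle for weak
solutions. We have not tried to optimize the exponent $12$.

(iv) The argument does not survive the limit $R\to\infty$. By \eqref{eq:r} the
quadratic error at a point depends on the whole chain leading to it, while it
must be absorbed by the value of $\beta-\alpha$ at that point. This is what
forces $\epsilon$ to tend to zero. Whether $H^m$ has a complete $C^{1,1}$
isometric immersion into $\R^{2m-1}$ for $m\ge3$ remains open.
\end{rem}

\end{document}
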